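# The sharp crossover between Erdős–Rényi and regular graphs in the unbalanced cut problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jagannath and Sen proved that, for fixed $\alpha<1/2$ and large $d$, the largest cut with sides $\alpha N$ and $(1-\alpha)N$ is larger in $G(N,d/N)$ than in the random $d$-regular graph. We determine the range of $\alpha$ in which this holds at a given large degree. It holds for all $\alpha$ with $d(1-2\alpha)^2\ge\kappa+\varepsilon$, and it is *reversed* when $d(1-2\alpha)^2\le\kappa-\varepsilon$. The constant $\kappa>0$ is given by the Parisi equation. In particular, the maximum cut of the regular graph exceeds that of $G(N,d/N)$ by $(\kappa+o(1))N/(4\sqrt d)$.

## 1. Introduction

Let $\mathrm{Mcut}_\alpha$ be the largest number of edges between a set of $\lfloor\alpha N\rfloor$ vertices and its complement. Let $\mathsf M_d^{\rm ER}(\alpha)$ and $\mathsf M_d^{\rm Reg}(\alpha)$ be the almost sure limits of $\mathrm{Mcut}_\alpha/N$ for $G(N,d/N)$ and for the random $d$-regular graph. (Their existence is part of Lemma 8.) Put
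$$\Delta_d(\alpha)=\mathsf M_d^{\rm ER}(\alpha)-\mathsf M_d^{\rm Reg}(\alpha).$$

### Previous results

Dembo, Montanari and Sen [DMS] proved that the maximum cut and maximum bisection of both ensembles have density $d/4+P_*\sqrt d/2+o(\sqrt d)$. Here $P_*\approx0.763$ is the Sherrington–Kirkpatrick ground state energy. Thus $\Delta_d(1/2)=o(\sqrt d)$. Building on [Sen], Jagannath and Sen [JS, Theorem 1.1] proved that
$$\liminf_{d\to\infty}\Delta_d(\alpha)/\sqrt d>0\qquad\text{for each fixed }0<\alpha<1/2,$$
and expressed the limit as a difference of two Parisi formulas.

At fixed degree, the maximum cut and maximum bisection densities exist [BGT, Sa, H], and they agree for regular graphs [AL]. Variational formulas are known for regular graphs [CP]. The Mézard–Parisi formula was recently proved for diluted models, including the Erdős–Rényi antiferromagnet [O, P3]. These results do not compare the two ensembles. To my knowledge, neither the order nor the sign of $\Delta_d(1/2)$ was known for large $d$.

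### New results

For a nondecreasing integrable $\gamma:[0,1)\to[0,\infty)$ and $w>0$, let $\Phi_{\gamma,w}$ solve
$$\partial_q\Phi+\tfrac w2\big(\Phi_{xx}+\gamma(q)\Phi_x^2\big)=0,\qquad\Phi(1,x)=|x|.\tag{1}$$
The functional $\mathcal P(\gamma)=\Phi_{\gamma,1}(0,0)-\frac12\int_0^1q\gamma(q)\,dq$ has minimum $P_*$ [AC] and a unique minimizer $\gamma_*$ [CHL, Theorem 4]. Define
$$F(w)=\Phi_{\gamma_*,w}(0,0),\qquad\kappa=-F''(1).$$

**Theorem 1 (critical window).** The function $F$ is smooth and $0<\kappa\le P_*/4$. If $d\to\infty$ and $\alpha\to1/2$, at any relative rate, then
$$4\sqrt d\,\Delta_d(\alpha)=(1+o(1))\,d(1-2\alpha)^2-\kappa+o(1).\tag{2}$$
The unconstrained maximum cut densities satisfy
$$\mathsf{MaxCut}_d^{\rm Reg}-\mathsf{MaxCut}_d^{\rm ER}=\frac{\kappa+o(1)}{4\sqrt d}.$$

**Theorem 2 (sharp threshold).** For every $\varepsilon>0$ there is $d_0$ such that, for all $d\ge d_0$ and all $\alpha\in(0,1/2]$,
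$$d(1-2\alpha)^2\ge\kappa+\varepsilon\implies\Delta_d(\alpha)>0,\qquad d(1-2\alpha)^2\le\kappa-\varepsilon\implies\Delta_d(\alpha)<0.$$

The proof first gives (2) with the positive coefficient $\chi_*=P_*+\int_0^1(1-q)\gamma_*(q)\,dq$ in front of $d(1-2\alpha)^2$. The recent preprint [Ch] is used only to show that $\chi_*=1$. Minimum cuts are not treated here.

### Method

Passing from regular to Poisson degrees measures the second difference, in $k$, of the free energy of an added vertex of degree $k$. This is far smaller than the error in the known Gaussian approximations.

The main observation is that a vertex of degree $k+l$ arises by merging vertices of degrees $k$ and $l$. This makes the vertex free energy a *negative definite function* of the degree. It therefore has a Lévy–Khinchin representation, which allows us to differentiate a first-order Gaussian approximation twice. We do this at inverse temperature $d^{-3/20}$, and an entropy bound transfers the result to zero temperature.

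## 2. A variational principle

For $s\in[0,1]$ let
$$K\sim\mathrm{Bin}(d,1-s)+\mathrm{Poi}(sd),\qquad K^-\sim\mathrm{Bin}(d-1,1-s)+\mathrm{Poi}(sd),$$
with independent summands. Define $K^*$ by $\mathbb E[Kf(K-1)]=d\,\mathbb Ef(K^*)$. Each of $K$ and $K^*$ is distributed as $K^-$ plus an independent Bernoulli variable. We have $\mathbb EK=d$, $\operatorname{Var}K\le d$, $\mathbb P(K^-<d/2)\le e^{-cd}$, and
$$\partial_s\mathbb Ef(K)=d(1-s)\,\mathbb E\big[f(K^-+2)-2f(K^-+1)+f(K^-)\big].\tag{3}$$

Consider the configuration model on $N$ vertices with i.i.d. degrees distributed as $K$. One half-edge ("stub") is left unmatched if necessary. For $b>0$ and $h\in\mathbb R$, put $t=\tanh b$ and
$$Z_N=\sum_{\sigma\in\{\pm1\}^N}\exp\Big(-b\sum_{ij\in E}\sigma_i\sigma_j+bh\sum_i\sigma_i\Big).$$
Both $\log Z_N$ and $\mathrm{Mcut}_\alpha$ concentrate, by Azuma's inequality. At $s=1$ the graph can be coupled with $G(N,d/N)$ up to $o(N)$ edges. At $s=0$ it is simple with probability bounded below, and is then uniform. So it suffices to compare $s=0$ with $s=1$.

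**Reservoirs.** A *reservoir* is a random probability measure $G$ on $\{\pm1\}^{\mathbb N}$ whose law is invariant under finite permutations of the coordinates. Write $\langle\cdot\rangle$ for the average over independent replicas $\sigma^1,\sigma^2,\dots$ from $G$. By exchangeability the limits
$$Q_n=\lim_{k\to\infty}\frac1k\sum_{i\le k}\sigma_i^1\cdots\sigma_i^n$$
exist. The overlap is $R=Q_2$.

A *local function* is a random function of finitely many coordinates, independent of $G$. Different local functions, or different copies of one, always use disjoint coordinates and independent randomness. The symbol $\sigma_0$ denotes a coordinate not otherwise in use.

Call $G$ *stable* if reweighting it by any positive function of the first $k$ coordinates, and then deleting those coordinates, preserves its law. This is a form of the stochastic stability of [AiC]. It implies that $\mathbb E\log\langle\prod_jf_j\rangle=\sum_j\mathbb E\log\langle f_j\rangle$ for positive local functions $f_j$.

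**Messages.** A *message* is a pair-valued local function $A=(W,\mu)$ with $W>0$, $\mathbb E\|\log W\|_\infty<\infty$, and $|\mu|\le L$ for a constant $L\ge1$ with $tL^2<1$. Define
$$\mathcal K(A,A')=\mathbb E\log\langle WW'(1-t\mu\mu')\rangle,$$
$$b\,\mathcal B(G,A)=\mathbb E\log\Big\langle\sum_{\epsilon=\pm1}e^{bh\epsilon}\prod_{j\le K}W_j(1-t\epsilon\mu_j)\Big\rangle-\frac d2\mathcal K(A,A)+\frac d2\log\cosh b,$$
where the $(W_j,\mu_j)$ are copies of $A$.

Let $\xi=h-\sum_{j\le K}\sigma_j$, and define $\xi^-$ and $\xi^*$ likewise from $K^-$ and $K^*$. For the message $A_0=(1,\sigma_1)$,
$$b\,\mathcal B(G,A_0)=\mathbb E\log\langle2\cosh b\xi\rangle-\frac d2\mathbb E\log\langle e^{-b\sigma_1\sigma_2}\rangle.\tag{4}$$

**Proposition 3.** The limit $\Psi=\Psi_s(h)=\lim_N(bN)^{-1}\mathbb E\log Z_N$ exists, and the following hold.

(a) $\Psi\le\mathcal B(G,A)$ for every stable $G$ and every message $A$.

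(b) $\Psi=\mathcal B(G,A_0)$ for some stable $G$ such that $Q_1$ is a constant $u$ and the overlaps satisfy the Ghirlanda–Guerra identities.

This is a variant of the variational principles in [ASS, P2, CP]. The interpolation below is that of [Sa], following [FL, BGT].

*Proof.* Constants in this proof may depend on $b,d,h$ and $A$.

*Upper bound.* Condition on the degrees. We may assume that their sum $D$ is even. Let $X$ be the set of stubs, and let $Y$ be a second set of $D$ stubs, each carrying a copy of $A$. Call the graph spins $\epsilon_i$, and put $\mu_x=\epsilon_i$ for a stub $x$ at vertex $i$. Let $f(i,j,k)$ be the mean of
$$\log\Big\langle\sum_\epsilon e^{bh\sum_l\epsilon_l}\prod_{y\in Y}W_y\prod_{xx'\in\mathfrak m}(1-t\mu_x\mu_{x'})\Big\rangle,$$
where $\mathfrak m$ is a uniform partial matching with $i$ pairs in $X$, $j$ pairs in $Y$, and $k$ cross pairs.

Adding a pair $xx'$ adds $-\sum_{n\ge1}\frac{t^n}n[\mu_x\mu_{x'}]^n$, where $[\cdot]$ is the current Gibbs average. This matrix is bounded, and it is negative semidefinite by Schur's product theorem. Test it on the difference of the uniform laws on the free stubs of $X$ and of $Y$. If each side has at least $r$ free stubs, we get
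$$\tfrac12f(i+1,j,k)+\tfrac12f(i,j+1,k)\le f(i,j,k+1)+C/r.$$

Let $D'=\lfloor D-D^{2/3}\rfloor$. Average this inequality over $i\sim\mathrm{Bin}(D'-k-1,\frac12)$, with $j=D'-k-1-i$. Outside an event of probability $O(e^{-cD^{1/3}})$, we may take $r=D^{2/3}/2$. The averaged inequalities telescope over $0\le k<D'$. Since $f$ is Lipschitz,
$$f(D/2,D/2,0)\le f(0,0,D)+O(D^{2/3}).$$
By stability, the left side is $\mathbb E\log Z_N+\frac D2(\mathcal K(A,A)-\log\cosh b)$, and $f(0,0,D)$ is a sum of $N$ vertex terms. Hence $\limsup_N N^{-1}\mathbb E\log Z_N\le b\,\mathcal B(G,A)$.

*Lower bound.* Let $\ell=\liminf_N N^{-1}\mathbb E\log Z_N$. It suffices to construct a reservoir with the properties in (b) and $b\,\mathcal B(G,A_0)\le\ell$.

Let $\Gamma$ be a measure on a finite cube. Evaluate local functions at i.i.d. uniform coordinates of this cube. Let $V_n(\Gamma)$ be the expected logarithm of the $\Gamma$-integral of a product of $\mathrm{Poi}(n)$ vertex factors $2\cosh b\xi$. Define $U_n(\Gamma)$ in the same way with $\mathrm{Poi}(dn/2)$ edge factors $e^{-b\sigma_1\sigma_2}$. We claim that for even $n$ there is $\Gamma$ with
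$$V_n(\Gamma)-U_n(\Gamma)\le n\ell+o(n).\tag{5}$$

Let $a_N(r)$ be the expected log partition function when the matching is stopped with $r$ or $r+1$ free stubs, and fix $r=n^4$. There are arbitrarily large $N$ with $a_{N+n}(r)-a_N(r)\le n\ell+1$. Take the $N$-vertex graph stopped at $r+dn$, and let $\Gamma$ be the Gibbs law of the spins at its free stubs.

- Matching $dn/2$ more pairs gives the graph defining $a_N(r)$.
- Attaching instead $n$ new vertices, of total degree $D$, gives the $(N+n)$-vertex graph stopped at $r+dn-D$, conditioned on all new stubs being matched to old ones. This event has probability $1-O_n(1/N)$. By concentration, the conditioning changes the mean by $o(1)$ as $N\to\infty$.

Correcting the number of free stubs, sampling with replacement, and making the counts Poisson cost $O(\sqrt n)$ in total. So (5) holds on average over $\Gamma$, and hence for some realization.

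Next cut the cube into $\lceil n^{1/4}\rceil$ slices of equal width in the magnetization. Restrict $\Gamma$, without normalizing, to the slice with the largest $U_n$. This cannot increase $V_n$. It decreases $U_n$ by $O(n^{3/4})$ at most, because the logarithm of the integral over each slice has variance $O(n)$. So in (5) we may assume that the magnetization is within $o(1)$ of a constant.

Let $f_1,f_2,\dots$ be a countable family that is dense in the positive functions on $\{\pm1\}^k$ for each $k$. Choose $c_j>0$ with $\sum_jc_j(1+\|\log f_j\|_\infty^2)\le1$. For $\theta\in[0,1]$, reweight $\Gamma$ by:

- $\mathrm{Poi}(\theta n)$ vertex factors and $\mathrm{Poi}((1-\theta)dn/2)$ edge factors;
- $\mathrm{Poi}(c_j\sqrt n)$ copies of each $f_j$;
- $\exp(n^{1/3}\sum_{k\ge1}2^{-k}x_kg_k)$, where the $g_k$ are independent Gaussian processes with covariances $R^k$, and $x_k\in[1,2]$.

Reading the resulting probability measure at i.i.d. uniform coordinates gives a reservoir $G_{n,\theta,x}$. The $\theta$-derivative of the expected log normalizer is $nb\,\mathcal B(G_{n,\theta,x},A_0)$. The last two perturbations change the expected log normalizer by $O(n^{2/3})$. Thus (5) gives
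$$\int_0^1b\,\mathcal B(G_{n,\theta,x},A_0)\,d\theta\le\ell+o(1).$$

The log normalizer has fluctuations $O(\sqrt n)=o(n^{2/3})$. By [P1, Theorem 3.2], the errors in the Ghirlanda–Guerra identities therefore tend to zero on average over i.i.d. uniform $x_k$. Since $\mathcal B$ is bounded, we can choose $(\theta_n,x_n)$ so that these errors tend to zero and $b\,\mathcal B\le\ell+o(1)$.

Let $G$ be a subsequential limit in law. Reweighting by $f_j$ adds one to a Poisson count with diverging mean, which is negligible in total variation. Hence $G$ is stable, and it has the other required properties by construction. ∎

Call a reservoir as in (b) *optimal*. The class of stable reservoirs does not depend on $(b,h,s)$. So, with an optimal $G$ held fixed, the smooth function (4) touches $b\Psi$ from above. Since $b\Psi$ is convex in $b$ and in $h$, it is differentiable in each, with the same derivatives as (4). Likewise $\Psi$ is Lipschitz in $s$, and its $s$-derivative is given by (4) for almost every $s$.

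## 3. Negative definiteness

Fix an optimal $G$. A *field* is a local function $\omega=a_0+\sum_ja_j\sigma_j$ with $\mathbb E\|\omega\|_\infty<\infty$. Put
$$\phi(\omega)=b^{-1}\mathbb E\log\langle\cosh b\omega\rangle,\qquad A_\omega=(\cosh b\omega,\tanh b\omega).$$
Let $\langle\cdot\rangle_\omega$ be the average over $(\epsilon,\sigma)$, with $\epsilon=\pm1$, under the measure proportional to $e^{b\epsilon\omega}G$. For messages define
$$C_n(A,A')=\mathbb E\left(\frac{\langle WW'\mu\mu'\rangle}{\langle WW'\rangle}\right)^n.$$
This is bilinear in the laws of $A$ and $A'$. Stability and the identity $\cosh(x-y)=\cosh x\cosh y\,(1-\tanh x\tanh y)$ give
$$\begin{aligned}\mathcal K(A,A')&=\mathbb E\log\langle W\rangle+\mathbb E\log\langle W'\rangle-\sum_{n\ge1}\frac{t^n}nC_n(A,A'),\\ \phi(\omega-\omega')&=\phi(\omega)+\phi(\omega')-\frac1b\sum_{n\ge1}\frac1nC_n(A_\omega,A_{\omega'}).\end{aligned}\tag{6}$$

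**Lemma 4.** Each $C_n$ is a positive semidefinite kernel.

*Proof.* Given finitely many messages, take $r$ copies of each and reweight $G$ by the product of all their weights $W$. The matrix $[\mu_x\mu_y]^n$, indexed by the copies, is positive semidefinite. By stability, an off-diagonal entry joining a copy of $A$ to a copy of $A'$ has mean $C_n(A,A')$. Average over the copies and let $r\to\infty$. ∎

**Lemma 5 (cavity equations).** The variable $\langle\epsilon\rangle_{\xi^*}$ has the law of $\langle\sigma_1\rangle$. Moreover $m:=\partial_h\Psi=\mathbb E\langle\epsilon\rangle_\xi$, and
$$\partial_b(b\Psi)=hm+\frac d2\,\mathbb Eg(\langle\sigma_1\sigma_2\rangle),\qquad g(c)=-c+\frac{t(1-c^2)}{1-tc}.\tag{7}$$

*Proof.* Apply Proposition 3(a) to the message equal to $A_1=A_{\xi^*}$ with probability $\theta$ and to $A_0$ otherwise. By optimality and (6),
$$0\le\partial_\theta(b\mathcal B)\big|_{\theta=0}=d\big[\mathcal K(A_1,A_1)-2\mathcal K(A_1,A_0)+\mathcal K(A_0,A_0)\big]=-d\sum_n\frac{t^n}nC_n(A_1-A_0,A_1-A_0).$$
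Lemma 4 and Cauchy–Schwarz give $C_n(A_1,A)=C_n(A_0,A)$ for all $n$ and $A$.

Taking $A=(1,1)$ proves the first claim. Taking $A=A_0$ shows that $\langle\epsilon\sigma_0\rangle_{\xi^*}$ has the law of $\langle\sigma_1\sigma_2\rangle$. The remaining claims follow by differentiating (4), whose $b$-derivative is $hm+d\,\mathbb Eg(\langle\epsilon\sigma_0\rangle_{\xi^*})-\frac d2\mathbb Eg(\langle\sigma_1\sigma_2\rangle)$. ∎

Identify $(k,l,a)\in\mathbb S=\mathbb N_0^2\times\mathbb R$ with the field having $k$ summands $-\sigma_j$, $l$ summands $+\sigma_j$, and constant term $a$. Then $\mathbb S$ is a semigroup with involution $(k,l,a)^*=(l,k,-a)$. A *character* is a multiplicative map $\rho$ from $\mathbb S$ to the closed unit disc with $\rho(0)=1$ and $\rho(\omega^*)=\overline{\rho(\omega)}$. For a random element $\omega$ of $\mathbb S$ with countably many values, put $\hat\omega(\rho)=\mathbb E\rho(\omega)$.

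**Lemma 6.** There are $c_0\ge0$ and a positive measure $\pi$ on the characters such that, for all such $\omega=(k,l,a)$,
$$\phi(\omega)=c_0\,\mathbb E(k+l)+\int(1-\operatorname{Re}\hat\omega)\,d\pi.\tag{8}$$
Consequently, for real $a_i$ with $\sum_ia_i=0$,
$$\int\Big|\sum_ia_i\hat\omega_i\Big|^2d\pi=-\sum_{i,j}a_ia_j\,\phi(\omega_i-\omega_j),\tag{9}$$
where each difference is taken between independent copies.

*Proof.* By (6) and Lemma 4, $\phi$ is negative definite on $\mathbb S$. It is nonnegative and vanishes at $0$. The Lévy–Khinchin theorem for semigroups with involution [BCR, Theorem 4.3.19] writes such a function as $\mathfrak q+\int(1-\operatorname{Re}\rho)\,d\pi$, where $\mathfrak q\ge0$ and
$$2\mathfrak q(\omega)+2\mathfrak q(\omega')=\mathfrak q(\omega+\omega')+\mathfrak q(\omega+\omega'^*).$$
This identity shows that $n\mapsto\mathfrak q(n\omega)$ has constant second difference $2\mathfrak q(\omega)-\mathfrak q(\omega+\omega^*)$. That constant is zero, because $0\le\mathfrak q\le\phi$ grows at most linearly. The identity also makes $\mathfrak q$ additive on self-adjoint elements. Hence $\mathfrak q(k,l,a)=c_0(k+l)$. Averaging gives (8), and (9) follows. ∎

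## 4. Entropy and the passage to zero temperature

The limiting entropy per vertex of the Gibbs measure is $\mathfrak s=b(\Psi-\partial_b(b\Psi))\in[0,\log2]$. From now on $c$ and $C$ are positive absolute constants.

**Lemma 7.** For small $b$, large $d$, and all $h$ and $s$,
$$\mathfrak s\le\frac{C\log^2d}{b^2d}.$$

*Proof.* Stop the matching with about $\sqrt N$ free stubs. This changes neither $\Psi$ nor, by convexity, $\mathfrak s$. We use pinning, as in [M, CKPZ]. Choose $\Theta$ uniformly in $\{0,\dots,L-1\}$, and choose $\Theta$ independent uniform free stubs, called the pins. Let $\sigma$ be a Gibbs sample, and let $\sigma'$ be a conditionally independent copy given the spins at the pins. Put $\delta=(\sigma-\sigma')/2$.

Let $\varrho=\mathbb E\delta_i^2$, where $ij$ is a uniform oriented edge. Let $\varrho_0$ be the same mean at a uniform vertex. Then $\varrho_0\le2\varrho+e^{-cd}+o(1)$. In this proof $o(1)$ refers to $N\to\infty$ followed by $L\to\infty$. We bound $\mathbb E\log(1-b\delta_i\delta_j)$ from both sides.

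*Lower bound.* Delete the edge $ij$, and write $\mathbb E'$ for the same experiment in the resulting graph. Up to $o(1)$ in total variation, $i$, $j$ and the pins are located at independent uniform free stubs of that graph. By the chain rule for entropy, the conditional mutual information of $\sigma_i$ and $\sigma_j$ given the pinned spins has mean at most $(\log2)/L$. By Pinsker's inequality, we may replace their conditional law by the product of its marginals, at cost $o(1)$.

Restoring the edge changes the law of the pinned spins by a factor in $[e^{-2b},e^{2b}]$. It also tilts the conditional law by $e^{-b(\sigma_i\sigma_j+\sigma_i'\sigma_j')}$, which equals $e^{-2b\delta_i\delta_j}$ when $\delta_i\delta_j\ne0$. Under a product law, $\delta_i$ and $\delta_j$ are independent and symmetric. So after the tilt, $\delta_i\delta_j$ has mean $-\tanh2b$ given that it is nonzero.

Let $w_i$ be the conditional probability that $\delta_i\ne0$, before the tilt. Using $\log(1-x)\ge-x-x^2$ and then Jensen's inequality,
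$$\mathbb E\log(1-b\delta_i\delta_j)\ge cb^2\,\mathbb E'[w_iw_j]-o(1)\ge cb^2(\mathbb E'w_i)^2-o(1)\ge c'b^2\varrho^2-o(1).$$

*Upper bound.* Fix $\delta\in\{0,\pm1\}^N$ and take a uniform perfect matching of $D$ stubs. With independent standard Gaussians $g,g'$, Wick's formula gives
$$\mathbb E\prod_{xy}(1-b\delta_x\delta_y)=\frac{\mathbb E\prod_x(g+\mathrm i\sqrt b\,\delta_xg')}{(D-1)!!}\le\frac{\mathbb E(g^2+g'^2)^{D/2}}{(D-1)!!}=\frac{D!!}{(D-1)!!}\le D+1.$$
Leaving $O(\sqrt N)$ stubs free costs a factor $e^{O(\sqrt N)}$. Multiply by $d^{-|\operatorname{supp}\delta|}$ and sum over $\delta$. These weights sum to at most $e^{2N/d}$. The term belonging to our random $\delta$ is at most the whole sum, so Jensen's inequality gives
$$\frac d2\,\mathbb E\log(1-b\delta_i\delta_j)\le\varrho_0\log d+\frac2d+o(1).$$

Together the two bounds give $\varrho_0\le C\log d/(b^2d)+o(1)$. The entropy of $\sigma$ is at most $L\log2$ plus the sum of the entropies of the $\sigma_i$ given the pinned spins. By Fano's inequality and concavity, this sum has mean at most $CN\varrho_0\log(e/\varrho_0)$. ∎

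**Lemma 8.** The limit $\mathsf M_s(\alpha)=\lim_N N^{-1}\mathbb E\,\mathrm{Mcut}_\alpha$ exists. Let $h_s$ solve $\partial_h\Psi_s(h_s)=1-2\alpha$, and let $\mathfrak s$ be the entropy at $h_s$. Then for every $h$,
$$\Psi_s(h_s)-(1-2\alpha)h_s-\frac{\mathfrak s}b\ \le\ 2\mathsf M_s(\alpha)-\frac d2\ \le\ \Psi_s(h)-(1-2\alpha)h.$$
The unconstrained maximum cut has density $\mathsf M_s(1/2)$.

*Proof.* The cut defined by $\sigma$ has size $(|E|-\sum_{ij}\sigma_i\sigma_j)/2$. This gives the upper bound for the upper limit.

By differentiability in $h$, the magnetization at $h_s$ concentrates at $1-2\alpha$. The mean Gibbs energy per vertex tends to $\Psi-\mathfrak s/b$. Changing $o(N)$ spins, at cost $o(N)$, gives the lower bound for the lower limit.

Letting $b\to\infty$ proves that the limit exists. For the last claim take $\alpha=1/2$ and $h=h_s=0$. The upper bound then also applies to the unconstrained maximum. ∎

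## 5. Estimates at inverse temperature $d^{-3/20}$

From now on
$$b=d^{-3/20},\qquad v=h/d,\qquad\Lambda=v^2+1/d.$$
We assume that $d$ is large and that $|v|$ is below a small absolute constant. The notation $o(\cdot)$ refers to $d\to\infty$ and $v\to0$, uniformly in $s$ and in the optimal $G$. Put
$$\chi=b\,\mathbb E\langle1-R\rangle,\quad\psi=b\,\mathbb E\langle1-R^2\rangle,\quad H=h-du,\quad\mathcal E=\Psi-\frac{h^2}{2d}.$$
The Ghirlanda–Guerra identities imply $R\ge0$, by Talagrand's positivity principle [P1, Chapter 2]. Hence $\chi\le\psi\le b$.

### 5.1 First estimates

For a field $\omega$ define
$$S(\omega)=b\,\mathbb E\operatorname{Var}_\omega(\epsilon),\qquad T(\omega)=b\,\mathbb E\operatorname{Var}_\omega(\epsilon\sigma_0).$$
Then $\partial_a^2\phi(\omega+a)=S(\omega+a)$. Since $T-S=b\,\mathbb E\langle\epsilon^1\epsilon^2(1-R)\rangle_\omega$, stability gives $|T-S|\le\chi$.

Tilting a measure by $e^{bX}$ with $|X|\le Ca$ and $a\le1$ changes every variance by a factor $1+O(ab)$. In particular, adding a bounded summand to $\omega$ changes $S$ and $T$ by factors $1+O(b)$. Taylor's formula and $Q_1=u$ give
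$$\begin{aligned}\phi(\omega-\sigma_0)-\phi(\omega)&=-u\,\mathbb E\langle\epsilon\rangle_\omega+\tfrac12T(\omega)(1+O(b)),\\ \mathbb E\langle\epsilon\rangle_{\omega-\sigma_0}-\mathbb E\langle\epsilon\rangle_\omega&=(-u+O(b))\,S(\omega).\end{aligned}\tag{10}$$
The remainder in the second line is bounded using $\langle|\epsilon-\langle\epsilon\rangle|\rangle=\operatorname{Var}\epsilon$.

Let $\eta,\eta_j$ be independent uniform signs. A *centred summand* $\zeta$ is one of $\sigma_0-u$, $u-\sigma_0$, $\eta\sigma_0$. Put $V=T-u^2S$ in the first two cases and $V=T$ in the third. In the same way, for $0<a\le1$,
$$\phi(\omega+a\zeta)-\phi(\omega)=\tfrac{a^2}2V(\omega)(1+O(ab)),\qquad\mathbb E\langle\epsilon\zeta\rangle_{\omega+a\zeta}=aV(\omega)(1+O(ab)).\tag{11}$$

Lemma 5 gives $\mathbb E\langle\epsilon\rangle_{\xi^*}=u$ and $S(\xi^*)=\chi$. The fields $\xi$ and $\xi^*$ differ from $\xi^-$ by at most one summand, so
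$$S(\xi^-)=(1+O(b))\chi,\qquad|m-u|\le C(|u|+b)\chi.\tag{12}$$

For all $|h|\le d$ we have
$$0\le\mathcal E\le C\sqrt d.\tag{13}$$
The lower bound comes from the mean energy of i.i.d. spins of mean $v$. The upper bound is Proposition 3(a) with $W=1$ and with $\mu$ a random sign of mean $v$, independent of $\sigma$.

By convexity, (13) gives $|m-v|\le Cd^{-1/4}$. Thus $m$ and $u$ are small.

**Lemma 9.** Let $Y=a\sum_{j\le J}\zeta_j$, where $0<a\le1$, the $\zeta_j$ are copies of one centred summand, and $J$ is constant or Poisson with $a^2\mathbb EJ=wd$. Then for every field $\omega$,
$$\phi(Y)\le C_w(\sqrt d+d\chi),\qquad S(\omega+Y)+T(\omega+Y)\le C_w(d^{-1/2}+\chi).$$
The constant $C_w$ is locally bounded in $w>0$.

*Proof.* Let $L_\pm=b^{-1}\log\langle e^{\pm2bY}\rangle$. Stability and Taylor's formula give $\mathbb EL_\pm\le Cwd\chi$. Also $L_\pm\ge\pm2\langle Y\rangle$ and $\mathbb E\langle Y^2\rangle\le wd$. Hence
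$$B:=b^{-1}\mathbb E\log\langle e^{2b|Y|}\rangle\le b^{-1}\log2+\mathbb E|L_+|+\mathbb E|L_-|\le C_w(\sqrt d+d\chi).$$
This bounds $\phi(Y)$.

The function $\theta\mapsto\phi(\omega+\theta Y)$ is convex with derivative zero at $0$. By (11), convexity and stability,
$$wd\,V(\omega+Y)(1+O(b))=\mathbb E\langle\epsilon Y\rangle_{\omega+Y}\le\phi(\omega+2Y)-\phi(\omega)\le B.$$
Finally, $V\ge(1-u^2)S-\chi$ and $T\le S+\chi$. ∎

**Lemma 10.** We have $\chi\le C/\sqrt d$ and $|H|\le C\sqrt d$.

*Proof.* The field $\xi-H$ differs from $\sum_{j\le d}(u-\sigma_j)$ by at most $|K-d|$. Jensen's inequality, convexity and Lemma 9 give
$$|H|-b^{-1}\log2\le\phi(\xi)\le\phi(\xi-H)+mH\le C(\sqrt d+d\chi)+|m||H|.$$
So $|H|\le C(\sqrt d+d\chi)$. Equation (7) rearranges to
$$\frac d2\psi\,(1+O(b))=\mathcal E+\frac{H^2}{2d}+h(u-m)-\frac{\mathfrak s}b.\tag{14}$$
By (12), (13) and $\chi\le b$, the right side is at most $C\sqrt d+C(b+|v|)d\chi$. Since $\psi\ge\chi$, both claims follow. ∎

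Lemmas 9 and 10 show that
$$S(\omega)+T(\omega)\le C/\sqrt d\tag{15}$$
whenever $\omega$ contains at least $d/10$ summands of one of the forms $\sigma_j$, $-\sigma_j$, $\eta_j\sigma_j$.

### 5.2 Comparison with a symmetric field

Let $Y_w=\sum_{j\le\mathrm{Poi}(wd)}\eta_j\sigma_j$. On the space of characters write
$$\lambda=\rho(1,0,0)=x+\mathrm iy,\qquad p=1-x,\qquad z=\operatorname{Im}\rho(0,0,1).$$
Then $\hat Y_w=e^{-wdp}$, and
$$\Xi:=\widehat{\xi^-}=\rho(0,0,h)\,\big(s+(1-s)\lambda\big)^{d-1}e^{sd(\lambda-1)}.$$

**Lemma 11.** Let $K'$ be $K$ or $K^-$, for any value of the parameter $s$. For every field $\omega$,
$$\Big|\phi\Big(\omega+du-\sum_{j\le K'}\sigma_j\Big)-\phi(\omega+Y_1)\Big|\le C(b+u^2)\sqrt d.\tag{16}$$
Moreover,
$$|u-v|+|m-v|\le\frac{C(|v|+\sqrt b)}{\sqrt d},\qquad|u^2-v^2|+|m^2-v^2|\le C\sqrt b\,\Lambda,\tag{17}$$
$$\int|\Xi-e^{-dp}|^2d\pi=o(\sqrt d).\tag{18}$$

*Proof.* Write $du-\sum_{j\le K'}\sigma_j=\sum_{j\le K'}(u-\sigma_j)+u(d-K')$. Counts below $d/2$ contribute an exponentially small error. By (11) and (15), we can make the following changes in turn.

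1. Replace the number of centred summands by $d$, at cost $O(1)$.
2. Remove the shift $u(d-K')$, which is now independent of the rest, at cost $O(1+u^2\sqrt d)$.
3. Replace the summands $u-\sigma_j$ by $\eta_j\sigma_j$ one at a time, at cost $O((b+u^2)/\sqrt d)$ each.
4. Make the count Poisson, at cost $O(1)$.

This proves (16).

By (8),
$$f(a):=\phi(Y_1+a)-\phi(Y_1)=\int\big(1-\operatorname{Re}\rho(0,0,a)\big)e^{-dp}\,d\pi.$$
Since $1-\cos n\theta\le n^2(1-\cos\theta)$, we have $f(na)\le n^2f(a)$ for positive integers $n$. Also $f(a)\ge|a|-C\sqrt d$. Choosing $n$ so that $n|H|$ is a large bounded multiple of $\sqrt d$ gives $f(H)\ge cH^2/\sqrt d$. On the other hand, (16) and convexity give
$$f(H)\le|m||H|+C(b+u^2)\sqrt d.$$
Hence $|H|\le C(|u|+\sqrt b)\sqrt d$. Since $v-u=H/d$, this and (12) yield (17). In particular $H=o(\sqrt d)$.

By (9), the integral in (18) equals $2\phi(\xi^--Y_1)-\phi(\xi^--\xi^-)-\phi(Y_1-Y_1)$, with independent copies. By (16), each of these three values of $\phi$ is $\phi(Y_2)+o(\sqrt d)$. ∎

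### 5.3 The imaginary part of $\lambda$

By (8),
$$\int z^2\operatorname{Re}\hat\omega\,d\pi=\tfrac14\big[\phi(\omega+2)+\phi(\omega-2)-2\phi(\omega)\big]=(1+O(b))S(\omega).\tag{19}$$
Apply this with $\omega=0$, $\omega=Y_1$ and $\omega=(j,j,0)$, where $j=\lceil d/10\rceil$. Since $|\Xi|\le|\lambda|^{d/2}+e^{-cd}$, we obtain
$$\int z^2\big(|\lambda|^{d/4}+e^{-dp}+|\Xi|\big)\,d\pi\le C/\sqrt d.\tag{20}$$

The next lemma uses optimality to show that $y$ is close to $-uz$.

**Lemma 12.** We have $I:=\int(y+uz)^2d\pi=o(\Lambda/\sqrt d)$.

*Proof.* Let $q_n=\mathbb E\langle Q_n^2\rangle=\mathbb E\langle\sigma_1\sigma_2\rangle^n$, and put
$$\mathcal O=\frac1b\sum_{n\ge3\text{ odd}}\frac{t^n}nq_n.$$
Apply (9) and (6) to the fields $-\sigma_1,\sigma_1,1,-1$ with coefficients $1,-1,u,-u$. Since $Q_1=u$,
$$I=\frac1b\sum_{n\ge3\text{ odd}}\frac{t^{2n}}n\mathbb E\langle(Q_n-u)^2\rangle\le2b^3\mathcal O+Cb^5\Lambda.\tag{21}$$

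We bound $\mathcal O$ with a trial message. Let $\varsigma=\eta\sigma_1$, $X=v+\varsigma$, and
$$A=(W,\mu)=\Big(\frac{\cosh bX}{\cosh b},\ \frac{\tanh bX}t\Big).$$
Then $|\mu|\le2$ and $W(1-t\epsilon\mu)=e^{-b\epsilon X}/\cosh b$. With $\tau=\tanh bv$,
$$WW'(1-t\mu\mu')=\cosh^2(bv)\Big[1-t\varsigma\varsigma'-\frac{\tau^2}t-(1-t)\tau(\varsigma+\varsigma')+t^2\tau^2\varsigma\varsigma'\Big].$$
Average over $G$ and expand the logarithm about $1-t\langle\varsigma\varsigma'\rangle$. The term linear in $\tau$ has mean zero, as one sees by reversing both random signs. Therefore
$$\mathcal K(A,A)=-\sum_{n\text{ even}}\frac{t^n}nq_n-bv^2(1+O(b)),\qquad\text{while}\qquad\mathcal K(A_0,A_0)=-\sum_{n\ge1}\frac{t^n}nq_n.$$

Let $\bar\xi_k=\sum_{j\le k}\eta_j\sigma_j$. The vertex field of the trial is $\bar\xi_K+v(d-K)$. For $k\ge d/2$, the function $a\mapsto\phi(\bar\xi_k+a)$ is even and has second derivative at most $C/\sqrt d$. Hence $\mathcal B(G,A_0)\le\mathcal B(G,A)$ gives
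$$\phi(\xi)+\frac d2\Big(\frac tbu^2+\mathcal O\Big)\le\phi(\bar\xi_K)+\frac d2v^2(1+Cb)+C\Lambda\sqrt d.\tag{22}$$

Now fix $k\ge d/2$ and put $j=\lfloor k/2\rfloor$. We use (8), the inequality $|\lambda|^{2j}-x^{2j}\le jy^2|\lambda|^{2j-2}$, and then (15) and (20):
$$\begin{aligned}\phi(k,0,h)&\ge2jc_0+\int(1-|\lambda|^{2j})\,d\pi\\&\ge\phi(\bar\xi_{2j})-j\int y^2|\lambda|^{2j-2}d\pi\\&\ge\phi(\bar\xi_k)-\frac C{\sqrt d}-Ck\Big(I+\frac{u^2}{\sqrt d}\Big).\end{aligned}$$
Averaging over $K$ gives $\phi(\xi)\ge\phi(\bar\xi_K)-CdI-C\Lambda\sqrt d$.

Insert this in (22) and use (17). The result is $\mathcal O\le C\sqrt b\,\Lambda+CI$. By (21),
$$I\le Cb^{7/2}\Lambda=Cd^{-21/40}\Lambda.\qquad∎$$

### 5.4 The Gaussian limit

**Lemma 13.** We have $\sqrt d\,\chi\to\chi_*$ and
$$d^{3/2}\int p^2e^{-dp}\,d\pi\to\kappa,\qquad\int p^je^{-wdp}\,d\pi\le C_{j,w}\,d^{1/2-j}\quad(j\ge1,\ w>0).\tag{23}$$
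Moreover $F$ is smooth and $0<\kappa\le P_*/4$.

*Proof.* By (8),
$$\varphi_d(w):=d^{-1/2}\phi(Y_w)=c_0\sqrt d\,w+d^{-1/2}\int(1-e^{-wdp})\,d\pi$$
is a Bernstein function. Lemmas 9 and 10 give $\varphi_d(1)\le C$, which proves the bound in (23).

*Step 1: the Parisi equation.* Let $Y=Y_w^a=a\sum_{j\le\mathrm{Poi}(wd/a^2)}\eta_j\sigma_j$ and $\zeta=\eta\sigma_0$. By (11) and Lemmas 9 and 10,
$$\partial_a\phi(Y)=-\frac{2wd}{a^3}\big[\phi(Y+a\zeta)-\phi(Y)\big]+\frac{wd}{a^2}\mathbb E\langle\epsilon\zeta\rangle_{Y+a\zeta}=O_w(b\sqrt d).$$
As $a\to0$, the values of $Y$ on $n$ replicas become Gaussian given the overlaps. Their covariance is $wd$ times the overlap matrix, and their exponential moments stay bounded.

Since $\cosh\ge1$, replacing $\langle\cosh bY\rangle$ by its average over $n$ replicas changes $\phi(Y)$ by $O_{d,w}(n^{-1/2})$, uniformly in $a$ and $G$. So $\lim_{a\to0}\phi(Y)$ is the usual Gaussian cavity functional, and it is continuous in the law of the overlap array. Under the Ghirlanda–Guerra identities, that law is a limit of overlap laws of Ruelle cascades, for which the functional is computed by the Parisi equation [P1, Chapters 2–3].

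Put $\beta=b\sqrt d$ and $\gamma(q)=\beta\,\mathbb E\langle\mathbf 1_{R\le q}\rangle$. Let $\Phi^\beta_{\gamma,w}$ solve (1) with terminal value $\beta^{-1}\log\cosh\beta x$. We have shown that
$$\varphi_d(w)=\Phi^\beta_{\gamma,w}(0,0)+O_w(b).$$
Also $\int\gamma=\sqrt d\,\chi\le C$ and $\int q\gamma=\sqrt d\,\psi/2$.

*Step 2: the value of $\mathcal E$.* By [DMS], $\mathcal E/\sqrt d\to P_*$ at $s=1$, $h=0$. By (16) and Proposition 3(a), applied in both directions, changing $s$ changes $\Psi$ by $o(\sqrt d)$. By (17), integrating $\partial_h\mathcal E=m-v$ from $0$ to $h$ also gives $o(\sqrt d)$. Thus $\mathcal E/\sqrt d\to P_*$ in general. Then (14) gives $\int q\gamma\to P_*$.

*Step 3: identification of $\gamma$.* Pass to a subsequence along which $\int\gamma$ converges and $\gamma\to\gamma_\infty$ almost everywhere. The comparison principle and $|\Phi_x|\le1$ give
$$|x|-\frac{\log2}\beta\le\Phi^\beta_{\gamma,w}(q,x)-\frac w2\int_q^1\gamma\le|x|+\sqrt{w(1-q)}.$$
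The same holds with $\beta=\infty$. On $[0,q]$, the solution is Lipschitz in $\gamma\in L^1$ and in its value at time $q$. Letting $q\uparrow1$ after taking the limit, we obtain
$$\varphi_d(w)-\frac w2\int\gamma\ \longrightarrow\ \Phi_{\gamma_\infty,w}(0,0)-\frac w2\int\gamma_\infty.\tag{24}$$
This cancellation of the mass near $q=1$ is the one used in [AC].

After division by $b$, the edge term of (4) is $\frac d2u^2-\frac d4\psi(1+O(b))$. The first bound in (17) gives $d(u^2-v^2)=o(\sqrt d)$. Hence, by (16),
$$\frac{\mathcal E}{\sqrt d}=\varphi_d(1)-\frac12\int\gamma+\frac12\int(1-q)\gamma+o(1)\ \longrightarrow\ \mathcal P(\gamma_\infty).$$
Step 2 and uniqueness force $\gamma_\infty=\gamma_*$. Therefore
$$\sqrt d\,\chi=\int q\gamma+\int(1-q)\gamma\to\chi_*.$$

By (24), $\varphi_d$ converges pointwise to $F$ plus a linear function. A finite pointwise limit of Bernstein functions is a Bernstein function, and all derivatives converge on $(0,\infty)$. So $F$ is smooth, $-F''$ is completely monotone, and $-\varphi_d''(1)\to\kappa$. This is the limit in (23).

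*Step 4: bounds on $\kappa$.* If $\kappa=0$, complete monotonicity makes $F$ affine. This is impossible, because
$$\sqrt{2w/\pi}\le F(w)\le\sqrt w+\frac w2\int\gamma_*\qquad\text{for all }w>0.$$
By scaling, $F(w)-\frac w2\int q\gamma_*=\sqrt w\,\mathcal P(\sqrt w\gamma_*)\ge\sqrt w\,P_*$, with equality at $w=1$. Hence $F''(1)\ge-P_*/4$. ∎

**Lemma 14.** $\chi_*=1$.

*Proof.* Let $\Phi=\Phi_{\gamma_*,1}$, and let $dX_q=\gamma_*\Phi_x\,dq+dB_q$ with $X_0=0$. On the support of $d\gamma_*$ we have $\mathbb E\Phi_x(q,X_q)^2=q$ [CHL, Proposition 3]. By [Ch], this support is $[0,1)$.

Itô's formula gives $d\Phi_x=\Phi_{xx}\,dB$ and $d\Phi_{xx}=-\gamma_*\Phi_{xx}^2\,dq+\Phi_{xxx}\,dB$. Hence $\mathbb E\Phi_{xx}^2=1$, $\Phi_{xx}(0,0)=1$, and $\mathbb E\Phi_{xx}(q,X_q)=1-\int_0^q\gamma_*$.

Both $\mathbb E\Phi(q,X_q)$ and $\mathbb E[X_q\Phi_x(q,X_q)]$ tend to $\mathbb E|X_1|$ as $q\uparrow1$. Computing each by Itô's formula gives
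$$\Phi(0,0)+\frac12\int q\gamma_*=\int q\gamma_*+1-\int(1-q)\gamma_*,$$
which is the claim. ∎

## 6. Proof of Theorem 1

By (3), (4) and (8), for almost every $s$ we have $\partial_s\Psi=d(1-s)\mathcal D$, where
$$\mathcal D=-\operatorname{Re}\int(\lambda-1)^2\,\Xi\,d\pi=\int y^2\operatorname{Re}\Xi\,d\pi-\int\big(p^2\operatorname{Re}\Xi+2py\operatorname{Im}\Xi\big)d\pi.\tag{25}$$

**The first integral.** Lemma 12 and (20) give
$$\int y^2\big(|\Xi|+e^{-dp}\big)d\pi\le C\Lambda/\sqrt d.\tag{26}$$
With Cauchy–Schwarz, they also allow us to replace $y^2$ by $u^2z^2$ in the first integral of (25), at cost $o(\Lambda/\sqrt d)$. By (19), (12), (17) and Lemmas 13–14,
$$\int y^2\operatorname{Re}\Xi\,d\pi=u^2\chi(1+O(b))+o(\Lambda/\sqrt d)=\frac{v^2}{\sqrt d}+o(\Lambda/\sqrt d).$$

**The second integral.** Suppose that $s\ge s_0:=1/(d\sqrt b)$, and put $\mathfrak e=|\Xi-e^{-dp}|$. We claim that
$$\int(p^2+2p|y|)\,\mathfrak e\,d\pi=o(\Lambda/\sqrt d).\tag{27}$$
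Split the characters into three regions.

*Region 1: $p>b^{1/4}$.* Here $\mathfrak e\le2e^{-sdp}\le2\exp(-b^{-1/4})$, which is smaller than any power of $1/d$. Also $p^2+2p|y|\le4p$, and $\int p\,d\pi\le\phi(\sigma_1)\le1$.

*Region 2: $p\le b^{1/4}$ and $p<2y^2$.* Here $p^2\le2b^{1/4}y^2$, so $p^2+2p|y|\le Cb^{1/8}y^2$. Now apply (26).

*Region 3: $2y^2\le p\le b^{1/4}$.* Here $|1-\lambda|^2\le p$, so $|s+(1-s)\lambda|^2\le1-(1-s)p$. Hence $\mathfrak e\le2e^{-dp/3}$. Fix $L$. On the part where $dp\le L$, Cauchy–Schwarz, (18) and (23) give
$$\int p^2\mathfrak e\,d\pi\le C_L\,d^{-7/4}\,o(d^{1/4})=o(d^{-3/2}).$$
On the part where $dp>L$, (23) bounds the same integral by $Ce^{-L/6}d^{-3/2}$. So $\int p^2\mathfrak e\,d\pi=o(d^{-3/2})$ over Region 3. By Cauchy–Schwarz and (26), the integral of $p|y|\mathfrak e$ over this region is $o(\sqrt\Lambda/d)$. Both bounds are $o(\Lambda/\sqrt d)$.

This proves (27). Together with (23), it gives
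$$\mathcal D=\frac{v^2}{\sqrt d}-\frac\kappa{d^{3/2}}+o(\Lambda/\sqrt d)\qquad\text{uniformly in }s\ge s_0.$$

**Small $s$.** The quantity $\mathcal D$ is the difference of the increments $\phi(\omega-\sigma_0)-\phi(\omega)$ at two fields, namely $\xi^-$ with and without one further summand. By (10) and (15), $|\mathcal D|\le C(b+u^2)/\sqrt d$. So the interval $[0,s_0]$ contributes at most $C(\sqrt b+u^2/\sqrt b)/\sqrt d=o(\Lambda\sqrt d)$ to $\int\partial_s\Psi\,ds$.

Integrating over $s$ now gives
$$\Psi_1(h)-\Psi_0(h)=\frac{dv^2-\kappa+o(1+dv^2)}{2\sqrt d}.\tag{28}$$

**Zero temperature.** By Lemma 7,
$$\mathfrak s/b\le Cd^{-11/20}\log^2d=o(d^{-1/2}).$$
Let $\alpha\to1/2$, and take $h_0,h_1$ from Lemma 8. Since $m$ is monotone in $h$ and $|m-v|\le Cd^{-1/4}$, both $h_0$ and $h_1$ are $o(d)$. Lemma 8 gives
$$\Psi_1(h_1)-\Psi_0(h_1)-o(d^{-1/2})\le2\Delta_d(\alpha)\le\Psi_1(h_0)-\Psi_0(h_0)+o(d^{-1/2}).$$
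Apply (28) on both sides. By (17), we may replace $v^2$ by $(1-2\alpha)^2$ at each of $h_0$ and $h_1$. This proves (2).

The maximum cut statement is the case $\alpha=1/2$, by Lemma 8. The claims about $F$ and $\kappa$ are in Lemma 13. ∎

## 7. Proof of Theorem 2

Write $m=1-2\alpha$. Given $\varepsilon$, Theorem 1 provides $m_0>0$ such that both implications hold for $m\le m_0$ and large $d$. It remains to prove that $\Delta_d(\alpha)>0$ simultaneously for all $m\in[m_0,1)$ when $d$ is large. For either ensemble put
$$f_d(\alpha)=\frac{\mathsf M_d(\alpha)-d\alpha(1-\alpha)}{\sqrt d}\ge0.$$

**A lower bound for Erdős–Rényi graphs.** In the Poisson configuration model, take the $\alpha N$ vertices of largest degree. Write their limiting mean degree as $d+g_d(\alpha)\sqrt d$. Cauchy–Schwarz gives $\alpha g_d(\alpha)^2\le1$. A set of total degree $DN$, chosen using only the degrees, has expected cut $(D(1-D/d)+o(1))N$. Hence
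$$f_d^{\rm ER}(\alpha)\ge\alpha\big(m\,g_d(\alpha)-d^{-1/2}\big).\tag{29}$$
The function $g_d$ is nonincreasing. As $d\to\infty$, it converges to the mean of the upper $\alpha$-tail of a standard Gaussian. This limit is positive and diverges as $\alpha\downarrow0$.

**Small $\alpha$.** Choose $\alpha_0\le1/4$ such that $g_d(\alpha_0)\ge7$ for all large $d$. Then (29) gives $f_d^{\rm ER}(\alpha)>2\alpha$ for all $\alpha\le\alpha_0$.

By Friedman's theorem [Fr], the least adjacency eigenvalue of the regular graph is at least $-2\sqrt{d-1}-o(1)$ with high probability. Therefore $\mathsf M_d^{\rm Reg}(\alpha)\le\alpha(1-\alpha)(d+2\sqrt d)$, and so $f_d^{\rm Reg}(\alpha)\le2\alpha$.

**Intermediate $\alpha$.** Fix a rational $\alpha$. By [JS, Lemma 2.2], up to errors vanishing as $N\to\infty$ and then $d\to\infty$, each $f_d(\alpha)$ equals $(4N)^{-1}$ times the expected maximum of a centred Gaussian process on the configurations of magnetization $m$. The covariance is $2NR^2$ for the Erdős–Rényi graph and $2N(R-m^2)^2$ for the regular graph. Since
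$$(1-m^2)^2-(R-m^2)^2=(1-R)(1+R-2m^2)\le(1-m^2)(1-R^2),$$
the Sudakov–Fernique inequality gives
$$f_d^{\rm Reg}(\alpha)\le\sqrt{1-m^2}\,f_d^{\rm ER}(\alpha)+o(1).\tag{30}$$

We now make (30) uniform in $\alpha$. Retain each vertex of an optimal set $U$ independently with probability $r$. The expected cut becomes $r^2\operatorname{cut}(U)+r(1-r)\operatorname{vol}(U)$, where $\operatorname{vol}(U)$ is the total degree of $U$. Since $\operatorname{vol}(U)\ge(\alpha d-\sqrt d-o(1))N$, both ensembles satisfy
$$f_d(r\alpha)\ge r^2f_d(\alpha)-(1-r).$$
Also $f_d(\alpha)=f_d(1-\alpha)$, and $f_d(1/2)$ is bounded by [DMS]. It follows that the $f_d$ are uniformly bounded, and uniformly Lipschitz on compact subsets of $(0,1)$.

Thus (30) holds uniformly on $[\alpha_0,(1-m_0)/2]$. On this interval, (29) and (30) give
$$\frac{\Delta_d(\alpha)}{\sqrt d}\ge\Big(1-\sqrt{1-m_0^2}\Big)\alpha_0\,m_0\,g_d(1/2)-o(1),$$
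which is positive for large $d$. ∎
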